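\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Statement}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}

\begin{document}
\begin{center}
{\bf \Large Qualitative Analysis of the Einstein--Klein--Gordon Equations for All Bianchi Types I--VIII}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
By means of monotone functions we find the late-time state of every expanding solution of the Einstein--Klein--Gordon equations of Bianchi type I--VIII with a nonzero massive field and zero cosmological constant. No further symmetry and no smallness are assumed. The three principal expansion rates, multiplied by the time, converge, and we list the limits. The averaged cosmological acceleration tends to $-1/2$ in types I, II, III, VI$_h$ ($-1<h\le0$), VII$_0$ and VIII, and to a number in $(-1/2,0]$ in the other types. Several fields, anharmonic potentials and a perfect fluid are allowed. For class B the result appears to be new even for pure dust. In particular it proves the dust case of a conjecture of Hewitt, Horwood and Wainwright on the exceptional type VI$_{-1/9}$.

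{\bf keywords} massive scalar field, Bianchi models, monotone function, cosmological acceleration, future attractor
\end{abstract}

\section{Basic Relations of the Homogeneous Model}
This section recalls what is known and fixes the equations. The main result is Statement \ref{main} in the Conclusion.

\subsection{The Late-Time Problem}
Ignat'ev \cite{Ign} studied the flat Friedmann model with a massive scalar field. He concluded that the field and the Hubble parameter $H$ tend to zero. From numerical solutions he also inferred that the scale factor $a$ tends to a constant, and that the acceleration
\begin{equation}\label{Om}
\Omega=a\ddot a/\dot a^2=1+\dot H/H^2,
\end{equation}
averaged over many oscillations, drifts from $-1/2$ to $-1$. The first conclusion is correct and the other two are not. In that model the field acts as dust and $a\sim\mathrm{const}\cdot t^{2/3}$. This was found in \cite{Tur,BGZK} and proved by Rendall \cite{Ren}; see also \cite{AHU}. Rendall asked what happens in the other Bianchi types, where the gravitational field may itself oscillate, and called for a unified approach.

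Later work has used averaging theory in special geometries. Fajman, Hei\ss el and Maliborski \cite{FHM} treated the locally rotationally symmetric (LRS) type III, conditionally on an averaging conjecture. The general averaging theorem of \cite{FHJ} holds on long but finite time intervals. Leon and co-workers treated Friedmann models, LRS types I and III, and type V \cite{Leon}, and models in which the geometry enters through one power of $a$ \cite{LKM}.

Even for dust the picture has been incomplete. Class A was analysed in \cite{WH,WHU,HHTW}. For class B the candidate limits are known: they are the Collins solutions and the vacuum plane waves \cite{HW,WE}. However, as noted in \cite{HHTW}, a complete proof of convergence was lacking because no suitable monotone function had been found. For the exceptional type VI$_{-1/9}$ convergence is Conjecture 4.1 of \cite{HHW}. Partial results for fluids at least as stiff as radiation are in \cite{OG}. We know of no later proof for dust.

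\subsection{The Field Equations}
We put $8\pi G=c=1$. The metric is $-dt^2+g(t)$, where $g(t)$ is a left-invariant metric on a three-dimensional Lie group with Lie algebra $\mathfrak g$. Let $K=\frac12g^{-1}\dot g$, let $V=a^3$ be the volume density, and let $\theta=\tr K=\dot V/V=3H$. The Ricci endomorphism and scalar curvature of $g$ are $\Ric$ and $R$.

The matter consists of scalar fields $\Phi(t)\in\mathbb R^d$ with a smooth potential $U$, and a non-tilted fluid with $\rho_f=\rho_0V^{-\gamma}$, $p_f=(\gamma-1)\rho_f$, where $\rho_0\ge0$ and $1\le\gamma\le2$. Put
\[
\rho_\Phi=\tfrac12|\dot\Phi|^2+U,\quad p_\Phi=\tfrac12|\dot\Phi|^2-U,\quad \rho=\rho_\Phi+\rho_f,\quad p=p_\Phi+p_f .
\]
The equations are
\begin{gather}
\theta^2-|K|^2+R=2\rho,\qquad \operatorname{div}K=0,\label{con}\\
\frac{d}{dt}(VK)=-V\Ric+F\,\Id,\qquad F=\tfrac12V(\rho-p),\label{ev}\\
\ddot\Phi+\theta\dot\Phi+\nabla U=0.\label{kg}
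\end{gather}
If $K^\circ$ is the trace-free part of $K$, they imply
\begin{equation}\label{ray}
\dot\theta=-|K|^2-\tfrac12(\rho+3p)=-\tfrac32|K^\circ|^2+\tfrac12R-\tfrac32(\rho+p).
\end{equation}
We make three assumptions.
\begin{enumerate}
\item[(A1)] The type is not IX, so that $R\le0$ \cite{Mil}, and $\theta(t_0)>0$.
\item[(A2)] $U$ has a nondegenerate minimum $U(0)=0$. The component of the set $\{U\le\rho_\Phi(t_0)\}$ containing $\Phi(t_0)$ is compact and contains $0$. At its other points $U>0$ and $\nabla U\ne0$.
\item[(A3)] Either $(\Phi,\dot\Phi)(t_0)\ne0$, or $\gamma=1$ and $\rho_0>0$.
\end{enumerate}
For $U=\frac12\sum m_j^2\Phi_j^2$ with all $m_j>0$, (A2) holds for all data. Up to the normalization of $\Phi$, the model of \cite{Ign} is the isotropic case of type I with $d=1$ and $\rho_0=0$.

Estimates refer to large $t$. The constants in $O$, $\lesssim$ and $\asymp$ may depend on the solution. We often use Barbalat's lemma in this form: a Lipschitz function $\varphi(\tau)$ tends to zero if $\int_\tau^{\tau+1}|\varphi|\to0$, in particular if $\varphi$ is integrable.

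\section{The Analysis of the Scalar Field at Late Times}
\subsection{Decay of the Field}
By (\ref{con}), $\frac23\theta^2=|K^\circ|^2-R+2\rho$, and by (\ref{kg}), $\dot\rho_\Phi=-\theta|\dot\Phi|^2$. By continuity, $\rho$ and $\theta$ stay positive and $\Phi$ stays in the compact set of (A2). Moreover
\[
|K|\le\theta,\qquad \rho\le\theta^2/3,\qquad |\dot\theta|\lesssim\theta^2,\qquad \dot\theta\le-\tfrac32|\dot\Phi|^2 .
\]
Hence the solution exists for all $t\ge t_0$ and $\int|\dot\Phi|^2dt<\infty$. The second and third derivatives of $\Phi$ are bounded, so $\dot\Phi\to0$ and $\ddot\Phi\to0$. Then $\nabla U\to0$, that is, $\Phi\to0$. Finally (\ref{ray}) gives $\dot\theta\le-\theta^2/3+U$, so $\theta\to0$. Up to this point the facts are those observed in \cite{Ren}.

\subsection{The Asymptotic Mass}
The oscillating pressure is nearly a total derivative; a similar virial identity appears in \cite{Ren}. Put
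\[
E=V\rho_\Phi,\qquad \chi=\tfrac14V\,\Phi\cdot\dot\Phi,\qquad \tilde\theta=\theta+3\chi/V .
\]
We have $|\chi|\lesssim E$ and $|2U-\Phi\cdot\nabla U|\lesssim|\Phi|^3\lesssim\theta\rho_\Phi$. Therefore
\begin{gather}
\dot\chi=\tfrac12Vp_\Phi+O(\theta E),\qquad \dot E=-\theta Vp_\Phi,\nonumber\\
\dot{\tilde\theta}=-|K|^2-\tfrac12\rho-\tfrac32p_f+O(\theta^3).\label{tth}
\end{gather}
Since $\tilde\theta=\theta+O(\theta^2)$ and $|K|^2\ge\theta^2/3$, we get $\dot{\tilde\theta}\le-\tilde\theta^2/4$, and so $\theta=O(1/t)$. Next,
\[
\frac{d}{dt}(E+2\theta\chi)=O(\theta^2E)=O(t^{-2})\,(E+2\theta\chi).
\]
Thus $E=E_\infty+O(1/t)$, with $E_\infty>0$ unless $\Phi\equiv0$. Put $M=E_\infty+\rho_0$ if $\gamma=1$, and $M=E_\infty$ otherwise. By (A3), $M>0$.

The trace of (\ref{ev}) gives $\ddot V\ge3F\ge\frac32M-3\dot\chi+O(1/t)$. Hence $\dot V\gtrsim t$ and $V\gtrsim t^2$. For $\gamma>1$ it follows that $V\rho_f=O(t^{2-2\gamma})$.

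\begin{thm}\label{s1}
Under (A1)--(A3) the solution exists for all $t\ge t_0$, and $\theta\lesssim1/t$, $\dot V\gtrsim t$, $V\gtrsim t^2$. The function $\chi$ is bounded, and there are $M>0$ and $\nu\in(0,1]$ such that
\begin{equation}\label{M}
V\rho=M+O(t^{-\nu}),\qquad F+\dot\chi=\tfrac12M+O(t^{-\nu}).
\end{equation}
\end{thm}

\section{The Qualitative Analysis of the Class A Models}
\subsection{Reduction to Diagonal Form}
If $\mathfrak g$ is unimodular, it has a basis with $[X_2,X_3]=n_1X_1$ and cyclic permutations, in which $g(t)=\mathrm{diag}(a_1^2,a_2^2,a_3^2)$ for all $t$ \cite{EM,WE}. The table lists the types, together with a vector $k$ and constants $c$, $\lambda$ used below.
\[
\begin{array}{l|c|c|c|c}
\text{type}&(n_1,n_2,n_3)&k&c&\lambda\\ \hline
\rm I&(0,0,0)&(2/3,2/3,2/3)&0&8/3\\
\rm II&(0,1,0)&(3/4,1/2,3/4)&0&21/8\\
\rm VI_0&(0,1,-1)&(1,1/2,1/2)&0&5/2\\
\rm VII_0&(0,1,1)&(2/3,2/3,2/3)&1/6&8/3\\
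\rm VIII&(-1,1,1)&(0,1,1)&1/2&2
\end{array}
\]
Put $N_i=n_ia_i^2$, $P_i=V\dot a_i/a_i$ and $Z_i=-V^2\Ric_i$. Define the nonnegative quantities
\[
S=\tfrac12(N_2-N_3)^2,\qquad W_1=\tfrac12N_1^2,\qquad W_2=|N_1|(N_2+N_3).
\]
Milnor's formula $2V^2\Ric_1=N_1^2-(N_2-N_3)^2$ \cite{Mil} and its permutations give
\begin{gather*}
Z_1=S-W_1,\qquad Z_2+Z_3=2W_1+W_2,\\
Z_2-Z_3=-(N_2-N_3)(N_2+N_3+|N_1|).
\end{gather*}
With the Lorentzian form $\B(x,y)=\sum x_i\sum y_i-\sum x_iy_i$, equations (\ref{con}) and (\ref{ev}) read
\begin{equation}\label{A}
\B(P,P)=S+W_1+W_2+2V^2\rho,\qquad V\dot P_i=Z_i+VF .
\end{equation}
Put $\Pi=P_2-P_3$, $y=\ln(a_2/a_3)$ and $f=\tanh y$. In types VII$_0$ and VIII we have $f=(N_2-N_3)/(N_2+N_3)$, so
\begin{equation}\label{vir}
V\frac{d}{dt}(\Pi f)=(1-f^2)\Pi^2-2S-f^2W_2 .
\end{equation}

\subsection{A Monotone Function}
In each row of the table $\sum k_i=2$ and $\B(k,k)=\lambda$. Let $L_0=\B(k,P)=\sum(2-k_i)P_i$ and
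\[
L=L_0+c\,\Pi f+4\chi,\qquad \lambda u=\sum(2-k_i)\ln a_i-c\ln\cosh y .
\]
We study $u-\ln L$. For dust in types I, II and VI$_0$ this is a monotone function of the known kind \cite{WH,HU}. The term $4\chi$ absorbs the oscillations of the field. The terms with $c$ absorb those of the metric, which were handled in \cite{WHU,HHTW} by changes of variables.

The sum $\sum(2-k_i)Z_i$ equals $S$ in types I, II and VI$_0$. It equals $\frac43S$ in type VII$_0$ and $2S+W_2$ in type VIII. So in all five types (\ref{M})--(\ref{vir}) give
\begin{equation}\label{L}
V\dot L=\B(P,P)+c(1-f^2)\Pi^2-W_1-cf^2W_2+O(Vt^{-\nu}).
\end{equation}
Write $P=(L_0/\lambda)k+P^\perp$. The form $\|\cdot\|^2=-\B$ is positive definite on the $\B$-orthogonal complement of $k$, and $\B(P,P)=L_0^2/\lambda-\|P^\perp\|^2$. If $c\neq0$, then $k_2=k_3$ and
\[
\|P^\perp\|^2=\tfrac12\Pi^2+\|\bar P^\perp\|^2,\qquad \bar P=(P_1,Q,Q),\quad Q=\tfrac12(P_2+P_3).
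\]
Both $P$ and $k$ lie in the future cone of $\B$, so $L_0\asymp\sum P_i=\dot V$. Also $|c\Pi f|\le c\sqrt{2/\lambda}\,L_0\le L_0/2$. Hence $L\asymp\dot V$. Since $\lambda V\dot u=L_0-c\Pi f$, equation (\ref{L}) yields
\begin{gather}
\frac{d}{dt}(u-\ln L)=\frac{\D}{VL}+O(t^{-1-\nu}),\label{monA}\\
\D=\|P^\perp\|^2-c\Pi^2+c\Bigl(1-\frac c\lambda\Bigr)f^2\Pi^2+W_1+cf^2W_2\ge0.\nonumber
\end{gather}

By (\ref{A}) and (\ref{M}), each of $V$, $S$ and $W_2$ is $O(L^2)$. We also have
\begin{align*}
e^u&\le V^{1/2}&&\text{in types I and VII}_0,\\
e^u&=V^{10/21}(2S)^{1/42}&&\text{in type II},\\
e^u&=V^{2/5}(a_2a_3)^{1/5}\le V^{2/5}S^{1/10}&&\text{in type VI}_0,\\
e^u&=(W_2/2)^{1/2}(\cosh y)^{-3/4}&&\text{in type VIII}.
\end{align*}
So $u-\ln L$ is bounded above, and by (\ref{monA}) it converges. With $\tau=\ln V$ we obtain
\begin{equation}\label{intA}
e^u\asymp\dot V,\qquad \int^\infty\frac{\D}{\dot V^2}\,d\tau<\infty .
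\end{equation}

\subsection{The Limit State}
By (\ref{A}), the following are Lipschitz functions of $\tau$: $\ln\dot V$, $f$, $P_1/\dot V$, $Q/\dot V$, and the ratios of $W_1$, $W_2$ and $V^2\rho$ to $\dot V^2$. In types I, II and VI$_0$ the same holds for $\Pi/\dot V$, because $|Z_2-Z_3|\le2S$. In these three types (\ref{intA}) gives $P^\perp/\dot V\to0$, that is, $P/\dot V\to k/2$.

In types VII$_0$ and VIII the same argument gives $\bar P/\dot V\to k/2$ and $W_1/\dot V^2\to0$. To control $\Pi$, note that
\[
\tfrac12\Pi^2+S=4P_1Q+2Q^2-W_1-W_2-2V^2\rho,
\]
so $(\frac12\Pi^2+S)/\dot V^2$ is Lipschitz. Call a quantity \emph{negligible} if the integral of its ratio to $\dot V^2$ over $[\tau,\tau+1]$ tends to zero. It suffices to show that $\Pi^2$ and $S$ are negligible. If $X=o(\dot V)$, then $V\dot X$ is negligible, as one sees by differentiating $X/\dot V$.

In type VII$_0$, $\Pi^2\le3\D$ is negligible. The choice $X=P_1-Q$ gives $V\dot X=S$.

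In type VIII, the choice $X=P_1+\chi$ gives $V\dot X\ge S-W_1$, so $S$ is negligible. The first part of (\ref{intA}) gives $W_2\gtrsim\dot V^2$. The second part then gives $f\to0$. Finally, the choice $X=\Pi f$ in (\ref{vir}) shows that $\Pi^2$ is negligible.

Thus $P/\dot V\to k/2$ in every type. By (\ref{L}),
\[
\frac{d}{dt}\frac VL=\frac{\dot V}{L}-\frac{V\dot L}{L^2}\to\frac2\lambda-\frac1\lambda=\frac1\lambda .
\]
Since $L/\dot V\to\lambda/2$, this means that $t\theta\to2$.

\begin{thm}\label{s2}
In class A, $t\dot a_i/a_i\to k_i$, with $k$ as in the table.
\end{thm}

\section{The Qualitative Analysis of the Class B Models}
\subsection{The Equations of the Model}
If $\mathfrak g$ is not unimodular, then $\mathfrak n=\ker(\tr\mathrm{ad})$ is a two-dimensional abelian ideal. Choose $X_0$ so that $A=\mathrm{ad}_{X_0}|_{\mathfrak n}=\Id+B$ with $\tr B=0$. The operator $B$ does not depend on time. It is zero in type V and nilpotent in type IV. In types VI$_h$ ($h<0$) and VII$_h$ ($h>0$), $\tr B^2=-2/h$. Type III is VI$_{-1}$.

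Let $B^*$ be the adjoint with respect to $g(t)$. Put $B_s=\frac12(B+B^*)$, $s=|B_s|$ and $C=[B,B^*]$. For trace-free $2\times2$ matrices,
\begin{equation}\label{alg}
s^2=\tfrac12(|B|^2+\tr B^2)\ge\tr B^2,\qquad |C|^2=8s^2(s^2-\tr B^2).
\end{equation}
Let $e_1$ be the unit normal to $\mathfrak n$, with $X_0\in ne_1+\mathfrak n$ and $n>0$. Let $w$ be the area density of $\mathfrak n$, so that $V=nw$. The blocks of $K$ are
\begin{itemize}
\item the normal component $K_{11}=\alpha=\dot n/n$;
\item the mixed part $z=Ke_1-\alpha e_1\in\mathfrak n$;
\item the part on $\mathfrak n$, $K_{\mathfrak n}=\beta\,\Id+\sigma$, where $2\beta=\dot w/w$ and $\tr\sigma=0$.
\end{itemize}
The Ricci tensor is block diagonal \cite{Mil}:
\[
n^2\Ric_{11}=-2-s^2,\qquad n^2\Ric_{\mathfrak n}=\tfrac12C-2\,\Id-2B_s .
\]
The normal moves according to $\dot e_1=-\alpha e_1-2z$. Therefore $\dot\alpha=(\dot K)_{11}-2|z|^2$ and $\frac d{dt}K_{\mathfrak n}=(\dot K)_{\mathfrak n}+2z\otimes z$. Put
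\[
D=V(\alpha-\beta),\qquad Q_0=V\beta,\qquad T=2V^2|z|^2 .
\]
Then $\dot V=D+3Q_0$, and (\ref{ev}) gives
\begin{equation}\label{B}
\begin{gathered}
V\dot D=w^2s^2-\tfrac32T,\qquad V\dot Q_0=2w^2+\tfrac12T+VF,\\
V\frac{d}{dt}(V\sigma)=w^2(2B_s-\tfrac12C)+O(T).
\end{gathered}
\end{equation}
Since $(\operatorname{div}K)(X)=\tr(K\,\mathrm{ad}_X)-\tr\mathrm{ad}_{KX}$, the constraints (\ref{con}) are
\begin{gather}
6Q_0^2+4DQ_0=|V\sigma|^2+w^2(6+s^2)+T+2V^2\rho,\label{ham}\\
\langle V\sigma,B_s\rangle=2D,\qquad A^*z=-2z.\label{mom}
\end{gather}
So $T=0$ unless $\tr B^2=18$, which is the exceptional type VI$_{-1/9}$.

By (\ref{ham}), $Q_0$ and $3Q_0+2D$ have the same sign. They are positive because $\dot V>0$. Combining (\ref{ham}) and (\ref{mom}) we find
\[
(Q_0-w)(4D+6Q_0+6w)=|V\sigma-wB_s|^2+T+2V^2\rho .
\]
Hence $Q_0>w$, the second factor is at most $4\dot V$, and
\begin{equation}\label{gap}
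Q_0-w\ge\frac{V\rho}{2\theta}\gtrsim t .
\end{equation}

\subsection{Reduction to Dimensionless Variables}
In this section put $Q=Q_0+\chi$ and $d\tau=Q\,dt/V$. A prime denotes $d/d\tau$. Define
\begin{gather*}
\eta=\frac wQ,\quad \varepsilon=1-\eta^2,\quad \delta=\frac DQ,\quad \xi=\frac{MV}{\varepsilon Q^2},\quad \vartheta=\frac{T}{\varepsilon Q^2},\\
\kappa=\frac{V\sigma}{Q},\quad \zeta=\eta B_s,\quad S=|\zeta|^2,\quad \Delta=\frac{|\kappa-\eta\zeta|^2}{\varepsilon}.
\end{gather*}
For large $t$ we have $0<\eta<1$ and $\delta>-2$. By (\ref{gap}), $\varepsilon Q\ge Q-w\gtrsim t$, so $1/Q=O(\varepsilon/t)$.

Let $\R$ stand for any term of size $O(t^{-\nu}(\delta+3+\xi))$. The constraints become
\begin{equation}\label{c1}
\langle\kappa,\zeta\rangle=2\eta\delta,\qquad 6+4\delta=|\kappa|^2+6\eta^2+S+\varepsilon\vartheta+2\varepsilon\xi+\varepsilon\R .
\end{equation}
Substituting $|\kappa|^2=\varepsilon\Delta+4\eta^2\delta-\eta^2S$ and dividing by $\varepsilon$, we get
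\begin{equation}\label{c2}
S+\Delta+2\xi+\vartheta=4\delta+6+\R .
\end{equation}
In particular $\xi\lesssim\delta+3$. Since $(\delta+3)\,d\tau\asymp\theta\,dt\lesssim dt/t$, the integrals of $|\R|\,d\tau$ and $t^{-\nu}d\tau$ over all times later than $t$ are $O(t^{-\nu})$.

Put $x=\xi+\vartheta-4$. From (\ref{B}), (\ref{M}) and (\ref{c2}) we obtain
\begin{align}
\Lambda:=(\ln Q)'&=2+\tfrac12\varepsilon x+\varepsilon\R,\label{eQ}\\
(\ln\eta)'&=-\tfrac12\varepsilon x+\varepsilon\R,\qquad (\ln\varepsilon)'=\eta^2x+\R,\label{eeta}\\
(\ln\xi)'&=\delta-1-x+\R,\label{exi}\\
\delta'&=S-\tfrac32\varepsilon\vartheta-\delta\Lambda\nonumber\\
&=2(\delta-1)-(2+\tfrac12\varepsilon\delta)x+(1-\tfrac32\varepsilon)\vartheta-\Delta+(4+\varepsilon\delta)\R.\label{edel}
\end{align}

\subsection{A Monotone Function}
For $0\le e\le1$ define
\[
G(\delta,e)=\int_1^\delta\frac{4+e}{4+ev}\,dv,\qquad
\Gamma(\delta,e)=-\frac{\partial G}{\partial e}=\int_1^\delta\frac{4(v-1)}{(4+ev)^2}\,dv\ge0 .
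\]
The function on which the class B analysis rests is
\begin{equation}\label{I}
I=\ln\eta+2\ln\xi-G(\delta,\varepsilon).
\end{equation}
Differentiate it using (\ref{eeta})--(\ref{edel}). The terms with $x$ that do not contain $\Gamma$ cancel, because $G_\delta\,(2+\frac12\varepsilon\delta)=2+\frac12\varepsilon$. What remains is
\begin{multline}\label{dI}
I'=\frac{4+\varepsilon}{4+\varepsilon\delta}\Bigl[\Delta+\bigl(\tfrac32\varepsilon-1\bigr)\vartheta\Bigr]+\eta^2\varepsilon\Gamma(\xi+\vartheta)\\
+4\varepsilon\Bigl[\frac{(\delta-1)^2}{2(4+\varepsilon\delta)}-\eta^2\Gamma\Bigr]+(1+\varepsilon\Gamma)\R .
\end{multline}
The last square bracket is nonnegative. Indeed, it vanishes at $\delta=1$, and its derivative in $\delta$ is
\[
\frac{\varepsilon(\delta-1)(\delta+9)}{2(4+\varepsilon\delta)^2}.
\]
So all terms except the error are nonnegative if $\vartheta=0$, and also if $\eta\le\frac12$, where $\frac32\varepsilon-1\ge\frac18$.

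The error is $(1+|I|)\R$. For $\delta\le1$ this is clear, since $\Gamma$ is bounded. For $\delta>1$, comparison of the integrands gives $\varepsilon\Gamma\le G$. Also $G\ge G(\delta,1)=5\ln\frac{\delta+4}5$ and $\xi\lesssim\delta+4$, so $I\le\mathrm{const}-\frac35G$.

\subsection{The Exceptional Type}
In type VI$_{-1/9}$ we keep (\ref{I}) for $\eta\le\frac12$. For $\eta\ge\frac12$ we put
\[
I=\tfrac73\ln\eta+2\ln(\varepsilon\xi)-G(\delta,\tfrac34)+I_0,
\]
where the constant $I_0$ makes the two expressions agree at $\eta=\frac12$. Then $I$ is locally Lipschitz along the solution. Almost everywhere its derivative is that of the branch in use.

Let $l=4+\frac34\delta$, so that $G(\delta,\frac34)=\frac{19}3\ln l+\mathrm{const}$. We use $(\ln\eta)'=2-\Lambda+\R$, $(\ln\varepsilon\xi)'=\delta+3-2\Lambda+\R$ and the first line of (\ref{edel}), and then eliminate $\xi$ by (\ref{c1}). For $\eta\ge\frac12$ this gives
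\begin{align*}
I'&=\frac83l-\frac{19}{3l}\Bigl[4\Lambda+\frac34S-\frac98\varepsilon\vartheta\Bigr]+\R\\
&=\frac{19}{3l}\Bigl[\frac{9\delta^2-56\delta+28}{38}+|\kappa|^2+\frac S4-2\eta^2+\frac{\varepsilon\vartheta}8\Bigr]+\R .
\end{align*}
By (\ref{alg}), $S\ge18\eta^2$, so $\frac5{36}S-2\eta^2\ge\frac18$. By (\ref{c1}), $|\kappa|^2+\frac19S\ge\frac43\eta|\delta|\ge\frac23\delta$. The last bracket is therefore at least
\begin{equation}\label{outer}
\frac9{38}\delta^2-\frac{46}{57}\delta+\frac{131}{152}>\frac16 .
\end{equation}

\subsection{Convergence of the Solution}
In every class B type we now have $I'\ge-(1+|I|)|\R|$ almost everywhere. Both branches satisfy
\[
I\le\mathrm{const}+\ln\eta+2\ln\frac{\xi}{\delta+4}-3\ln(\delta+4),
\]
and each term on the right is bounded above. By Gronwall's inequality $I$ is also bounded below. So $I$ converges, and the nonnegative terms in $I'$ are integrable.

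The lower bound on $I$ shows that $\eta$ and $\xi$ stay away from zero and that $\delta$ is bounded. Hence $d\tau\asymp dV/V$ and $\tau\to\infty$. By (\ref{c2}) and (\ref{alg}), the quantities $\xi$, $\vartheta$, $\Delta$, $S$, $|\kappa|$, $|B|$ and $|C|$ are bounded too. In type VI$_{-1/9}$, (\ref{outer}) shows that the set $\{\tau:\eta\ge\frac12\}$ has finite measure. Since $\Gamma\gtrsim(\delta-1)^2$ for bounded $\delta$, (\ref{dI}) gives in all cases
\begin{equation}\label{intB}
\int^\infty\bigl(\Delta+\vartheta+\varepsilon(\delta-1)^2\bigr)\,d\tau<\infty .
\end{equation}

The evolution of $g|_{\mathfrak n}$ gives $(B^*)'=2[B^*,\kappa]$. Together with (\ref{B}) this yields
\begin{equation}\label{ek}
\begin{gathered}
(s^2)'=\tr(\kappa C),\qquad C'=2[B,[B^*,\kappa]],\\
\kappa'=\eta^2(2B_s-\tfrac12C)-\Lambda\kappa+O(\vartheta).
\end{gathered}
\end{equation}
So $\eta$, $\delta$, $\xi$, $S$, $|\kappa|^2$ and $\varepsilon\Delta$ are Lipschitz. In particular $\limsup\eta\le\frac12$ in type VI$_{-1/9}$. By (\ref{intB}), $\varepsilon\Delta\to0$ and $\varepsilon(\delta-1)^2\to0$. Taking the product of $\kappa-\eta\zeta$ with $\zeta$, we get $S-2\delta\to0$. Now write (\ref{c2}) as
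\[
2(\delta+3-\xi)=S-2\delta+\Delta+\vartheta+\R .
\]
Barbalat's lemma gives $\delta+3-\xi\to0$, and then $\Delta,\vartheta\to0$.

Every limit point of $(\eta,\delta,\xi)$ therefore has $\delta\ge0$ and $\xi=\delta+3$, and lies on one of two arcs:
\[
\delta=1,\ \text{where } I=\ln\eta+2\ln4;\qquad \eta=1,\ \text{where } I=2\ln(\delta+3)-\delta+1 .
\]
On each arc $I$ is strictly monotone. As $I$ converges, there are at most two limit points. The limit set is connected, so it is a single point.

\begin{thm}\label{s3}
In class B, $(\eta,\delta,\xi)\to(\eta_\infty,\delta_\infty,\delta_\infty+3)$, where $\eta_\infty>0$, $\delta_\infty\ge0$, and $\delta_\infty=1$ or $\eta_\infty=1$. Moreover $\vartheta\to0$, $|\kappa-\eta^2B_s|\to0$ and $s^2\to s_\infty^2=2\delta_\infty/\eta_\infty^2$.
\end{thm}

\subsection{Selection of the Limit by the Bianchi Type}
If $\eta_\infty=1$, then $\varepsilon\to0$, and (\ref{eeta}) forces $\delta_\infty\le1$. So $\delta_\infty\le1$ always.

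Put $\psi=\tr(\kappa C)$. Since $\tr(B_sC)=0$ and $\kappa=\eta^2B_s+O(\sqrt{\varepsilon\Delta})$, we have $\psi=O(\sqrt{\varepsilon\Delta})$. By (\ref{ek}) and the identity $[B_s,B]=-\frac12C$,
\begin{align*}
\psi'&=-\tfrac12\eta^2|C|^2+2|[\kappa,B]|^2-\Lambda\psi+O(\vartheta)\\
&=-\tfrac12\eta^2\varepsilon|C|^2+O(\sqrt{\varepsilon\Delta}+\vartheta).
\end{align*}
By (\ref{alg}), $|C|$ converges. If its limit is positive, then integration, (\ref{intB}) and the Cauchy--Schwarz inequality give $\int\varepsilon\lesssim1+(\int\varepsilon)^{1/2}$, uniformly on finite intervals. So at least one of the following holds:
\begin{enumerate}
\item[(a)] $|C|\to0$, and hence $s_\infty^2=\max(0,\tr B^2)$;
\item[(b)] $\int^\infty\varepsilon\,d\tau<\infty$, and hence $\eta_\infty=1$.
\end{enumerate}

We claim that $\delta_\infty<1$ in case (b). The type is then not VI$_{-1/9}$, so $\vartheta=0$. Suppose that $\delta_\infty=1$. Then $q=\ln(\xi/4)\to0$ and $I\to2\ln4$, so $I\le2\ln4+O(t^{-\nu})$ by (\ref{dI}). Since $I=2\ln\xi-(\delta-1)+O(\varepsilon)$, this says that $\delta-1\ge2q-O(\varepsilon+t^{-\nu})$. Then (\ref{exi}) gives
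\[
q'\ge2q-4(e^q-1)-O(\varepsilon+t^{-\nu}).
\]
For small negative $q$ we have $2q-4(e^q-1)\ge-q$. Hence $q_-=\max(-q,0)$ satisfies $q_-'\le-q_-+O(\varepsilon+t^{-\nu})$ almost everywhere, and so it is integrable. But (\ref{eeta}) gives $(\ln\varepsilon)'\ge-4q_-+\R$. Thus $\varepsilon$ stays away from zero, which contradicts (b). The claim is proved.

Let $\tr B^2\ge2$, which is type VI$_h$ with $-1\le h<0$. Case (b) would give $s_\infty^2<2$, contrary to (\ref{alg}). So (a) holds, and $\delta_\infty/\eta_\infty^2=-1/h\ge1$. On either arc this means $\delta_\infty=1$ and $\eta_\infty=\sqrt{-h}$.

Let $\tr B^2<2$. In case (a), $\delta_\infty<\eta_\infty^2\le1$. So in both cases $\delta_\infty<1$ and $\eta_\infty=1$. By (\ref{alg}), $\delta_\infty\ge\frac12\tr B^2$. In type V, $\delta_\infty=0$.

It remains to return to the time $t$. Since $\varepsilon x\to0$, equation (\ref{eQ}) gives
\[
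\frac{d}{dt}\frac VQ=\frac{\dot V}{Q}-\Lambda\to1+\delta_\infty .
\]
With $r=1/(1+\delta_\infty)$ we conclude that $t\beta\to r$, $t\alpha\to1$, $t|z|\to0$ and $t^2|\sigma|^2\to2\eta_\infty^2r(1-r)$.

\begin{thm}\label{s4}
In class B the eigenvalues of $tK$ tend to $1$ and $r\pm\eta_\infty\sqrt{r(1-r)}$. In type VI$_h$ with $-1\le h<0$, $r=\frac12$ and $\eta_\infty=\sqrt{-h}$. In the other types, $\frac12<r\le1$ and $\eta_\infty=1$.
\end{thm}

\section{The Density and the Averaged Acceleration}
In either class let $k_i$ be the limits of the eigenvalues of $tK$. Put $k_0=\sum k_i\ge2$ and $|k|^2=\sum k_i^2$. The function $\mu=t^2M/V$ is bounded and satisfies $\dot\mu=O(1/t)$. By (\ref{tth}) and (\ref{M}),
\[
t^2\dot{\tilde\theta}=-|k|^2-\tfrac12\mu+o(1),\qquad t\tilde\theta\to k_0 .
\]
Integrating $\dot{\tilde\theta}$ over $[t,(1+b)t]$ gives $k_0=|k|^2+\frac12\mu(t)+O(b)+o(1)$ for each small $b>0$. Hence $\mu\to2(k_0-|k|^2)$, and
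\begin{equation}\label{dens}
\frac{\rho}{3H^2}\to\frac{6(k_0-|k|^2)}{k_0^2},\qquad \frac{d}{dt}\frac1{\tilde\theta}\to\frac1{k_0}.
\end{equation}

The acceleration (\ref{Om}) may oscillate for ever. Following \cite{Ign}, we average it over a window of length $\Delta t$:
\[
\overline\Omega(t,\Delta t)=\frac1{\Delta t}\int_t^{t+\Delta t}\Omega\,dt=1+\frac3{\Delta t}\Bigl(\frac1{\theta(t)}-\frac1{\theta(t+\Delta t)}\Bigr).
\]
The difference $1/\theta-1/\tilde\theta=3\chi/(V\theta\tilde\theta)$ is bounded, because $V\gtrsim t^2$. So (\ref{dens}) gives
\begin{equation}\label{av}
\overline\Omega(t,\Delta t)=1-\frac3{k_0}+o(1)+O\Bigl(\frac1{\Delta t}\Bigr),
\end{equation}
where $o(1)\to0$ as $t\to\infty$, uniformly in $\Delta t$.

\section{The Conclusion}
Statements \ref{s1}, \ref{s2} and \ref{s4}, together with (\ref{dens}) and (\ref{av}), prove the main result.

\begin{thm}\label{main}
Every solution satisfying (A1)--(A3) exists for all $t\ge t_0$. As $t\to\infty$, the eigenvalues of $tK$ and the density parameter converge. The averaged acceleration converges when $t$ and $\Delta t$ tend to infinity in any manner. The limits are:
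\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|c|c|c}
\text{type}&\text{eigenvalues of }tK&\rho/3H^2&\overline\Omega\\ \hline
\rm I,\ VII_0&\frac23,\ \frac23,\ \frac23&1&-\frac12\\
\rm II&\frac34,\ \frac34,\ \frac12&\frac{15}{16}&-\frac12\\
{\rm VI}_h\ (-1<h\le0)&1,\ \frac12(1\pm\sqrt{-h})&\frac34(1+h)&-\frac12\\
\rm III,\ VIII&1,\ 1,\ 0&0&-\frac12\\
\rm V&1,\ 1,\ 1&0&0\\
{\rm IV},\ {\rm VI}_h\ (h<-1),\ {\rm VII}_h\ (h>0)&1,\ r\pm\sqrt{r(1-r)}&0&-\frac{2(1-r)}{1+2r}
\end{array}
\]
The third row includes the exceptional type VI$_{-1/9}$. In the last row $r\in(\frac12,1]$ depends on the solution, and $r\le h/(h-1)$ in type VI$_h$. The scale factor grows as $a=t^{2/3+o(1)}$ in the first four rows, as $t^{1+o(1)}$ in the fifth, and as $t^{(1+2r)/3+o(1)}$ in the last.
\end{thm}

Thus the value $-1/2$ seen in \cite{Ign} is the final value of the averaged acceleration in the flat model. It is also the final value in the two generic ever-expanding classes, VIII and VI$_{-1/9}$. No solution of type I--VIII has a late stage with $\overline\Omega\to-1$ or a bounded scale factor.

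The assumptions allow $\Phi\equiv0$ and $\gamma=1$, so the result holds for pure dust. In type VI$_{-1/9}$ we showed that $t|z|$, $|C|$ and $|\kappa-\eta^2B_s|$ tend to zero and that $(\eta,\delta,\xi)\to(\frac13,1,4)$. This is convergence to the Collins equilibrium, with density parameter $\frac23$. It proves Conjecture 4.1 of \cite{HHW} for $\gamma=1$ and positive density.

We have not obtained rates of convergence, nor the dependence of $r$ on the initial data. Type IX, the Kantowski--Sachs models and inhomogeneous perturbations are not covered.

\end{document}
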